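# Koszul duality and extension fullness for category O in infinite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf O$ be the category introduced by Coulembier and Penkov for a root-reductive Lie algebra with a Dynkin Borel subalgebra. We construct a Koszul graded version of all of $\mathbf O$, without truncation. We prove Koszul duality for every regular block, and parabolic–singular duality for a class of singular blocks that includes all antidominant ones. We answer both extension fullness questions of Coulembier and Penkov, and prove Nampaisarn's conjecture on extensions of simple modules by Verma modules in its original category.

## 1. Introduction

### Setting

The field $\Bbbk$ is algebraically closed of characteristic zero. Let $\mathfrak g$ be a root-reductive Lie algebra, such as $\mathfrak{gl}(\infty)$, with Cartan subalgebra $\mathfrak h$ and root system $\Phi$. Let $\mathfrak b=\mathfrak h\oplus\mathfrak n$ be a *Dynkin* Borel subalgebra: every positive root is a finite sum of elements of the set $\Sigma$ of simple roots. We consider three categories:

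- $\mathbf C$, the category of all weight modules;
- $\mathbf O\subset\mathbf C$, the modules with $\dim U(\mathfrak b)v<\infty$ for every vector $v$;
- $\bar{\mathcal O}\subset\mathbf O$, the modules with finite-dimensional weight spaces.

Write $L(\mu)$, $\Delta(\mu)$ and $\nabla(\mu)$ for the simple, Verma and dual Verma modules. Let $\Phi_\lambda$ and $W_\lambda$ be the integral root system and integral Weyl group of $\lambda$. The category $\mathbf O$ is the product of blocks $\mathbf O_\Lambda$, indexed by the linkage classes $\Lambda=W_\lambda\cdot\lambda$.

An ideal $\mathsf K$ of $(\mathfrak h^*,\le)$ is *upper finite* if each of its elements lies below only finitely many others in $\mathsf K$. The *truncations* ${}^{\mathsf K}\mathbf O$ and ${}^{\mathsf K}\bar{\mathcal O}$ consist of the modules supported in such an ideal. Ext means Yoneda Ext. A subcategory is *extension full* if its inclusion induces isomorphisms on all Ext groups.

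### Previous results

Coulembier and Penkov [CP] proved the following.

- Truncations ${}^{\mathsf K}\mathbf O$ are extension full in $\mathbf O$ and in $\mathbf C$ (Theorem 4.6.1).
- The groups $\operatorname{Ext}_{\mathbf O}^i(\Delta(\mu),L(\nu))$ can be computed in finite rank (Theorem 5.2.1).
- Truncations to finitely generated ideals have standard Koszul graded covers (Theorem 5.3.1).

They asked whether these covers are Koszul, whether $\mathbf O$ itself has a graded cover, and whether $\mathbf O\subset\mathbf C$ and $\bar{\mathcal O}\subset\mathbf O$ are extension full (Questions 5.3.3, 5.3.4 and 4.6.6). They also gave numerical evidence for a Koszul duality between dominant and antidominant blocks (Proposition 5.3.2).

Creedon and Mazorchuk [CM] proved Koszulity of the principal block for $\mathfrak{sl}_\infty$. Heidersdorf, Nehme and Stroppel [HNS] proved that standard Koszul implies Koszul for upper finite and essentially finite highest weight categories. I therefore claim no novelty for Koszulity of truncations. Chen and Lam [CL] proved Koszulity of certain parabolic categories in infinite rank. Koszul duality is due to [S, BGS] in finite rank, and to [SVV] for truncated affine blocks.

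To my knowledge, the other three questions and the duality have remained open. A general block is neither upper finite nor lower finite. An example for $\mathfrak{gl}(\infty)$ is the block with $\lambda+\rho=(0,1,-1,2,-2,\dots)$.

### New results

**Theorem A.** *There is a Grothendieck category $\mathbf O^{\mathbb Z}$ with shifts $\langle j\rangle$ and an exact, faithful, shift-invariant functor $M\mapsto\underline M$ to $\mathbf O$ with the following properties. Write $\operatorname{ext}$ for Ext in $\mathbf O^{\mathbb Z}$.*

1. *All simple modules, their injective hulls, and all Verma and dual Verma modules have graded lifts.*
2. *For all $M,N$ we have $\operatorname{Ext}^i_{\mathbf O}(\underline M,\underline N)\cong\operatorname{ext}^i(M,\bigoplus_jN\langle j\rangle)$.*
3. *For all $\mu,\nu$ and $i\ne j$,*
$$\operatorname{ext}^i(L(\mu),L(\nu)\langle j\rangle)=\operatorname{ext}^i(\Delta(\mu),L(\nu)\langle j\rangle)=\operatorname{ext}^i(L(\mu),\nabla(\nu)\langle j\rangle)=0.$$
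4. *There is a shift-stable, extension full abelian subcategory, containing all simple objects, on which $\operatorname{Ext}^i_{\mathbf O}(\underline M,\underline N)\cong\bigoplus_j\operatorname{ext}^i(M,N\langle j\rangle)$.*

The subcategory in (4) is a graded cover of $\mathbf O$ in the literal sense of [CP, Definition C.1.1]. Some restriction is needed there even in finite rank, as $M=\bigoplus_jL\langle j\rangle$ and $N=L$ show.

To state the duality, fix any $\lambda\in\mathfrak h^*$ and put $\Lambda=W_\lambda\cdot\lambda$. Set
$$\Phi_0=\{\alpha\in\Phi:\langle\lambda+\rho,\alpha^\vee\rangle=0\},\qquad \Psi^+=\{\alpha\in\Phi_\lambda:\langle\lambda+\rho,\alpha^\vee\rangle>0\}\cup(\Phi_0\cap\Phi^-).$$
Let $\mathfrak g'$ be a root-reductive Lie algebra with root system $\Phi_\lambda$. Let $\theta$ be a weight of $\mathfrak g'$ equal to $1$ on the simple coroots of $\Phi_\lambda\cap\Phi^+$. For integral $\lambda$, take $\mathfrak g'=\mathfrak g$ and $\theta=\rho$. Let $\mathfrak b'\subset\mathfrak g'$ be the Borel subalgebra with roots $\Psi^+$.

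Suppose $\mathfrak b'$ is Dynkin, with Weyl vector $\rho'$. Write each $\mu\in\Lambda$ uniquely as $w\cdot\lambda$, with $w\in W_\lambda$ and $w(\Phi_0\cap\Phi^+)\subset\Phi^+$. Put
$$\mu'=-w^{-1}\theta-\rho'.$$
Let $\mathbf O'\subset\mathbf O(\mathfrak g',\mathfrak b')$ consist of the modules whose simple subquotients are among the $L(\mu')$. This is a whole block if $\lambda$ is regular, and a parabolic block otherwise. Let $I'(\mu')$ be the injective hull of $L(\mu')$ in $\mathbf O'$.

**Theorem B.** *If $\lambda$ is regular or antidominant, then $\mathfrak b'$ is Dynkin. Whenever $\mathfrak b'$ is Dynkin, there are isomorphisms*
$$\prod_{i\ge0}\operatorname{Ext}^i_{\mathbf O}(L(\mu),L(\nu))\;\cong\;\operatorname{Hom}_{\mathfrak g'}(I'(\mu'),I'(\nu'))\qquad(\mu,\nu\in\Lambda)$$
*which take Yoneda products to compositions, and $\operatorname{Ext}^i$ onto the maps of degree $i$.*

For dominant regular integral $\lambda$, the dual is the antidominant block of $-2\rho$. For antidominant regular integral $\lambda$, it is the principal block. In general the duality changes the Borel subalgebra: for $\lambda+\rho=(0,1,-1,2,-2,\dots)$, it replaces the one-sided Dynkin diagram by the two-sided one. I do not identify a dual category when $\mathfrak b'$ is not Dynkin.

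**Theorem C.**

1. *A block $\mathbf O_\Lambda$ is extension full in $\mathbf C$ if and only if it is closed under extensions in $\mathbf C$, if and only if $\Lambda$ contains a dominant weight. If $\Sigma$ is infinite, $\mathbf O$ is not closed under extensions in $\mathbf C$.*
2. *If $\Sigma$ is infinite, there is a semisimple $M\in\bar{\mathcal O}$ for which $\operatorname{Ext}^2_{\bar{\mathcal O}}(M,M)\to\operatorname{Ext}^2_{\mathbf O}(M,M)$ is not surjective. For $\mathfrak{sl}(\infty)$, $\mathfrak{so}(\infty)$ and $\mathfrak{sp}(\infty)$, one can choose $M$ in a single block.*
3. *Every truncation ${}^{\mathsf K}\bar{\mathcal O}$ is extension full in $\mathbf O$ and in $\mathbf C$.*
4. *If $M$ has a finite Verma flag and $N\in\bar{\mathcal O}$, then $\operatorname{Ext}^i_{\bar{\mathcal O}}(M,N)\cong\operatorname{Ext}^i_{\mathbf O}(M,N)$ for all $i$.*

Part (1) corrects [CP, Remark 4.1.3], where $\mathbf O$ is called a Serre subcategory of $\mathbf C$. The results of [CP] used below do not depend on that assertion. Part (3) removes the flag hypotheses from [CP, Theorem 4.6.1(iii)].

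Part (4), together with [CP, §5.2], proves Nampaisarn's conjecture [N, Conjecture 8.17] in $\bar{\mathcal O}$, the case left open in [CP]. That is, for regular integral antidominant $\mu$, the Kazhdan–Lusztig polynomials satisfy
$$P_{x,w}(q)=\sum_iq^i\dim\operatorname{Ext}_{\bar{\mathcal O}}^{\ell(w)-\ell(x)-2i}(\Delta(x\cdot\mu),L(w\cdot\mu)).$$

## 2. Finite subquotients of a block

### Notation and quoted results

For finite $S\subset\Sigma$, let $\mathfrak g_S\supset\mathfrak h$ be the corresponding Levi subalgebra. An *$S$-class* is a linkage class for $\mathfrak g_S$. Fix finite sets $S_1\subset S_2\subset\cdots$ with union $\Sigma$. Write $\mathfrak g_n$, $\mathfrak n_n$, $\Phi_n$ and $W_n$ for the associated objects.

The Bruhat order $\preceq$ is generated by the relations $s_\alpha\cdot\mu\preceq\mu$ whenever $s_\alpha\cdot\mu\le\mu$. Every $S$-class is convex for this order and has a largest element. Write ${\downarrow}F$ and ${\uparrow}F$ for the lower and upper sets generated by $F$, and put
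$$F^-={\downarrow}F\setminus F,\qquad F^+={\uparrow}F\setminus F.$$

Our algebras have distinguished orthogonal idempotents $e_\mu$. We put $e_F=\sum_{\mu\in F}e_\mu$. We write $(C)$ for the ideal generated by the distinguished idempotents with label in $C$. Products of morphisms and extensions are written from left to right.

We use the following known results.

**(K1)** [CP, §3.3] The number $d_{\kappa\mu}=[\Delta(\kappa):L(\mu)]$ is nonzero exactly when $\mu\preceq\kappa$. It can be computed in any $\mathfrak g_S$ with $\kappa-\mu\in\mathbb ZS$.

**(K2)** [CP, §§3.4, 4.2–4.5] A truncation ${}^{\mathsf K}\mathbf O$ is generated by projectives $P_{\mathsf K}(\mu)$. These have finite Verma flags with multiplicities $d_{\kappa\mu}$, $\kappa\in\mathsf K$, and $\dim\operatorname{Hom}(P_{\mathsf K}(\mu),M)=[M:L(\mu)]$. The truncation is the module category of the locally unital algebra $\bigoplus_{\mu,\nu}\operatorname{Hom}(P_{\mathsf K}(\mu),P_{\mathsf K}(\nu))$. Every finitely generated module in $\mathbf O$ lies in a truncation. The kernel of a surjection between modules with finite Verma flags has such a flag.

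**(K3)** [CP, Theorem 4.6.1] Each ${}^{\mathsf K}\mathbf O$ is extension full in $\mathbf O$ and in $\mathbf C$.

**(K4)** [CPS] Let $B$ be a basic quasi-hereditary algebra, and let $C$ be an upper set of its weights. Then $B/(C)$ and $e_CBe_C$ are quasi-hereditary, with the inherited standard and costandard modules. The category $B/(C)$-mod is extension full in $B$-mod. If the standard and costandard modules both have decomposition numbers $d_{\kappa\mu}$, then
$$\dim e_\mu(B/(C))e_\nu=\sum_{\kappa\notin C}d_{\kappa\mu}d_{\kappa\nu}.\tag{1}$$
This applies to ordinary and parabolic blocks in finite rank, with the order $\preceq$ [H].

**(K5)** [ADL, Theorem 1.4, Corollary 3.8, Proposition 3.9], based on [BGS, S]. The basic algebra of a finite-rank block has a *standard Koszul* grading. This is a positive grading satisfying the last two vanishing conditions of Theorem A(3). Standard Koszul algebras are Koszul, and standard Koszulity passes to $B/(C)$ and $e_CBe_C$.

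Finite-rank results stated over $\mathbb C$ hold over $\Bbbk$ by base change.

### The algebras $A^K$ and $B_F$

Fix $\Lambda$ and $\lambda\in\Lambda$. Let $\Lambda_n$ be the $S_n$-class of $\lambda$, so that $\Lambda=\bigcup_n\Lambda_n$.

The letter $K$ denotes a finitely generated lower set of $(\Lambda,\preceq)$. Let $\mathbf O^K\subset\mathbf O_\Lambda$ consist of the modules whose simple subquotients have highest weights in $K$. By (K2), every object of $\mathbf O_\Lambda$ is a union of submodules lying in such categories.

Choose an upper finite ideal $\mathsf K\supset K$. By (K1) and (K2), $\operatorname{Ext}^1(\Delta(\kappa),\Delta(\eta))\ne0$ implies $\kappa\prec\eta$. We can therefore reorder the Verma flag of $P_{\mathsf K}(\mu)$, for $\mu\in K$, so that the factors with weights outside $K$ form a submodule. The quotient $P_K(\mu)$ is the projective cover of $L(\mu)$ in $\mathbf O^K$.

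Thus $\mathbf O^K\simeq A^K$-Mod, where $e_\mu A^Ke_\nu=\operatorname{Hom}(P_K(\mu),P_K(\nu))$, and
$$\dim e_\mu A^Ke_\nu=\sum_{\kappa\in K}d_{\kappa\mu}d_{\kappa\nu}.\tag{2}$$

The kernel of $P_{\mathsf K}(\mu)\to P_K(\mu)$ has a resolution by sums of projectives $P_{\mathsf K}(\kappa)$ with $\kappa\notin K$. Hence $P_K(\mu)$ has no higher extensions with objects of $\mathbf O^K$. By (K3), **$\mathbf O^K$ is extension full in $\mathbf O$.**

Fix surjections between the projectives along the cofinal chain ${\downarrow}\Lambda_n$. We obtain compatible identifications $A^K=A^{K_1}/(K_1\setminus K)$ for $K\subset K_1$. For finite convex $F\subset\Lambda$, put
$$B_F=e_FA^{{\downarrow}F}e_F.$$

Let $G$ be an $S$-class with largest element $\nu$. Define an exact functor $r_G$ on $\mathbf O$ by taking the weight spaces in $\nu+\mathbb ZS$ and projecting to the $\mathfrak g_S$-block of $G$. On $\mathbf O^{{\downarrow}G}$, this functor is right adjoint and left inverse to parabolic induction. It sends $L(\mu)$ to the corresponding simple module if $\mu\in G$, and to zero otherwise.

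Consequently $P_{{\downarrow}G}(\mu)$, for $\mu\in G$, is induced from the finite-rank projective. So $B_G$ is the basic algebra of that $\mathfrak g_S$-block, and $r_GM=e_GM$ on $\mathbf O^{{\downarrow}G}$. This is the equivalence of [CP, §5.1].

**Lemma 1.** *Let $F\subset G$ be finite convex sets. The algebra $B_F$ is quasi-hereditary with decomposition numbers $d_{\kappa\mu}$, and has a standard Koszul grading. The natural map*
$$e_F\bigl(B_G/(F^+)\bigr)e_F\longrightarrow B_F$$
*is an isomorphism.*

*Proof.* By convexity, $F^+$ is an upper set disjoint from ${\downarrow}F$. So the map is defined and surjective.

Suppose first that $G=\Lambda_n$. By (1), (2) and (K1), both sides have dimension $\sum_{\kappa,\mu,\nu\in F}d_{\kappa\mu}d_{\kappa\nu}$, so the map is bijective. Since $F$ is an upper set in $G\setminus F^+$, the first assertion follows from (K4) and (K5). That assertion makes (1) available for every $B_G$, and the same count proves the general case. ∎

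**Lemma 2.** *Put $F_n=K\cap\Lambda_n$ for large $n$. If $M,N\in\mathbf O^K$ have finite multiplicities, then*
$$\operatorname{Ext}^i_{A^K}(M,N)=\varprojlim_n\operatorname{Ext}^i_{B_{F_n}}(e_{F_n}M,e_{F_n}N).$$
*The same holds for graded modules and graded Ext, given a grading of $A^K$ with the $e_\mu$ in degree zero.*

*Proof.* We have $A^K=\bigcup_nB_{F_n}$. The bar resolution over $\bigoplus_\mu\Bbbk e_\mu$ computes the left side by a complex with terms
$$\prod_{\mu_0,\dots,\mu_p\in K}\operatorname{Hom}_\Bbbk\bigl(e_{\mu_0}A^Ke_{\mu_1}\otimes\cdots\otimes e_{\mu_{p-1}}A^Ke_{\mu_p}\otimes e_{\mu_p}M,\ e_{\mu_0}N\bigr).$$
This is the inverse limit of the corresponding complexes for the $B_{F_n}$. Their terms are finite-dimensional, so cohomology commutes with the limit. In the graded case, use degree-preserving maps. ∎

## 3. Proof of Theorem A

Grading a limit of finite-rank algebras is the approach of [CP, CL, CM]. Koszul gradings are unique only up to automorphism, and we need one choice that is compatible with all truncations at once.

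Call a grading *tight* if its degree-zero part is $\bigoplus_\mu\Bbbk e_\mu$ and the algebra is generated in degrees $0$ and $1$. A tight grading identifies a finite-dimensional algebra with the associated graded algebra of its radical filtration, preserving the $e_\mu$. Koszul gradings are tight after conjugation. Hence $B_F$ has tight gradings, and all of them are standard Koszul. By Lemma 1 and (K5), a tight grading of $B_G$ induces a tight grading of $B_F$ for $F\subset G$.

**Lemma 3.** *The algebras $B_F$ admit tight gradings compatible with all inclusions $F\subset G$.*

*Proof.* Let $J$ be the radical of $B_{\Lambda_n}$. Let $\mathcal D_n$ be the set of derivations $D$ of $B_{\Lambda_n}$ satisfying
$$De_\mu=0\ \text{ for all }\mu,\qquad (D-1)J\subset J^2.$$
The Leibniz rule gives $(D-i)J^i\subset J^{i+1}$ for all $i\ge0$. Since the characteristic is zero, $D$ is diagonalisable, and its $i$-eigenspace is a complement to $J^{i+1}$ in $J^i$. These eigenspaces form a tight grading. Conversely, the degree operator of a tight grading lies in $\mathcal D_n$.

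Thus the tight gradings form a nonempty finite-dimensional affine space $\mathcal D_n$. The restriction maps $\mathcal D_m\to\mathcal D_n$ are affine. For fixed $n$, their images form a descending chain of nonempty affine subspaces, which stabilises. The stable images surject onto one another, so $\varprojlim\mathcal D_n\ne\emptyset$. Finally, every $F$ lies in some $\Lambda_n$. ∎

Fix such gradings. They grade all the $A^K$, compatibly with the quotient maps. Put
$$A=\bigoplus_{\mu,\nu\in\Lambda}\ \bigoplus_{j\ge0}\ \varprojlim_K(e_\mu A^Ke_\nu)_j.$$
This graded algebra surjects onto every $A^K$. Call an $A$-module *discrete* if it is a union of submodules, on each of which the action factors through some $A^K$.

A discrete module is determined by the chain of its largest $A^{{\downarrow}\Lambda_n}$-submodules. The same description holds for objects of $\mathbf O_\Lambda$, and morphisms preserve these chains. The compatible equivalences $\mathbf O^K\simeq A^K$-Mod therefore identify $\mathbf O_\Lambda$ with the category of discrete modules.

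Define $\mathbf O_\Lambda^{\mathbb Z}$ to be the category of graded discrete modules, and put $\mathbf O^{\mathbb Z}=\prod_\Lambda\mathbf O_\Lambda^{\mathbb Z}$. Discreteness is preserved by submodules, quotients and direct sums, and the modules $A^Ke_\mu\langle j\rangle$ generate. So this is a Grothendieck category.

**Proof of (1).** Put $L(\mu)$ in degree zero. The module $\Delta(\mu)=A^{{\downarrow}\mu}e_\mu$ is graded. The graded module $I_K(\mu)=\bigoplus_\kappa(e_\mu A^Ke_\kappa)^*$ is the injective hull of $L(\mu)$ in $\mathbf O^K$. The module $\nabla(\mu)$ embeds in $I_{{\downarrow}\mu}(\mu)$, and equals it by (2).

The graded module $I(\mu)=\varinjlim_KI_K(\mu)$ is an essential extension of $L(\mu)$. It represents the exact functor $M\mapsto(e_\mu M)^*$ on $\mathbf O_\Lambda$, so it is the injective hull. In particular,
$$\operatorname{Hom}(I(\mu),I(\nu))=\varprojlim_Ke_\mu A^Ke_\nu,\tag{3}$$
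compatibly with products and degrees.

**Proof of (2).** The forgetful functor is exact and has the exact right adjoint $X\mapsto X[t,t^{-1}]$. Here $xt^k$ has degree $k$, and $a\in A_j$ sends it to $(ax)t^{k+j}$. An adjunction between exact functors extends to Ext groups. Since $\underline N[t,t^{-1}]=\bigoplus_jN\langle j\rangle$, we obtain (2).

The same adjunction exists for $A^K$-modules, and $N$ is a direct summand of $\underline N[t,t^{-1}]$. So the graded Ext comparison map for $\mathbf O^K\subset\mathbf O_\Lambda$ is a direct summand of the ungraded one. Hence graded $A^K$-modules are extension full in $\mathbf O^{\mathbb Z}$.

**Proof of (3).** We may assume $\mu,\nu\in K\subset\Lambda$, and compute over $A^K$. For large $n$, the functor $e_{F_n}$ sends our lifts to the normalised simple, standard and costandard modules of $B_{F_n}$. This algebra is standard Koszul and Koszul. Now apply Lemma 2.

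**Proof of (4).** Take the objects with finitely many nonzero block components, each of which is a graded $A^K$-module, for some $K$, living in finitely many degrees.

For fixed $K$, the bounded modules are extension full among graded $A^K$-modules. To see this, use the exact functor $\tau X=X_{\ge a}/X_{>b}$. An extension $\xi$ whose ends live in degrees $[a,b]$ is equivalent to $\tau\xi$, through $\xi\leftarrow\xi_{\ge a}\to\tau\xi$. This proves surjectivity. For injectivity, apply $\tau$, with $[a,b]$ large, to a chain of equivalences between two bounded extensions. Taking the directed union over $K$ shows that our subcategory is extension full.

By (3), the $i$th term of the minimal graded projective resolution of $L(\mu)$ over $A^K$ is generated in degree $i$. A module $M$ living in degrees $[a,b]$ has the finite filtration $M_{\ge k}$, with semisimple layers. By the horseshoe lemma, it has a projective resolution whose $i$th term $P_i$ is generated in degrees $[a+i,b+i]$.

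If $N$ is bounded, only finitely many shifts $N\langle j\rangle$ meet those degrees. Thus $\hom(P_i,\bigoplus_jN\langle j\rangle)=\bigoplus_j\hom(P_i,N\langle j\rangle)$, and (4) follows from (2). ∎

## 4. Proof of Theorem B

### Ext algebras

Put $E_F=\bigoplus_{\mu,\nu\in F}\operatorname{Ext}^\bullet_{B_F}(L(\mu),L(\nu))$. This algebra is finite-dimensional, because $B_F$ is quasi-hereditary. Extension fullness of $\mathbf O^{{\downarrow}F}$ and the exact functor $e_F$ give multiplicative maps
$$c_F:\operatorname{Ext}^i_{\mathbf O}(L(\mu),L(\nu))\longrightarrow e_\mu E_F^ie_\nu\qquad(\mu,\nu\in F).$$

**Lemma 4.** *The maps $c_F$ are surjective. For $F\subset G$ they induce isomorphisms $e_F(E_G/(F^-))e_F\cong E_F$. Moreover,*
$$\operatorname{Ext}^i_{\mathbf O}(L(\mu),L(\nu))=\varprojlim_ne_\mu E^i_{\Lambda_n}e_\nu.$$

*Proof.* Put $H=G\cap{\downarrow}F$. By Lemma 1, $B_H=B_G/(G\setminus H)$ and $B_F=e_FB_He_F$. By (K4), $E_H=e_HE_Ge_H$.

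For a Koszul algebra $B$, the reduced bar complex identifies its Ext algebra with
$$T_{B_0}(B_1^*)\big/\bigl(\operatorname{im}(B_2^*\to(B_1\otimes_{B_0}B_1)^*)\bigr).$$
Both $B_H$ and $B_F$ are Koszul. The map $E_H\to E_F$ is restriction of bar cochains. On the generators and relations above, it deletes the paths that meet $H\setminus F$. Hence $E_F=E_H/(H\setminus F)$.

Since $H\setminus F=G\cap F^-$, we obtain the stated isomorphism. It is compatible with $c_G$ and $c_F$ by construction.

Now fix $K={\downarrow}F$. For large $n$, the maps $E_{K\cap\Lambda_{n+1}}\to E_{K\cap\Lambda_n}\to E_F$ are surjective by what we just proved. Lemma 2 then shows that $c_F$ is surjective. It also gives the limit formula, because $e_\mu E_{\Lambda_n}e_\nu=e_\mu E_{K\cap\Lambda_n}e_\nu$. ∎

### Parabolic subquotients

For the next lemma, let $\Lambda$ be regular integral and let $\Sigma_0\subset\Sigma$. Put
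$$Z=\{\eta\in\Lambda:\langle\eta+\rho,\alpha^\vee\rangle<0\text{ for some }\alpha\in\Sigma_0\}.$$
Define $Z_S$ in the same way, using $\Sigma_0\cap S$. For a finite convex subset $F$ of the poset $\Lambda\setminus Z$, put
$$R_F=e_F\bigl(A^{{\downarrow}F}/(Z)\bigr)e_F.$$

**Lemma 5.** *Suppose $F$ lies in an $S$-class $G$ and is convex in $G\setminus Z_S$. This holds for all large $S$. Let $\bar B=B_G/(Z_S)$ be the algebra of the corresponding parabolic block of $\mathfrak g_S$. Then*
$$R_F\cong e_F(\bar B/(F^+))e_F.$$
*For $F\subset F_1$, the natural map $e_F(R_{F_1}/(F^+))e_F\to R_F$ is an isomorphism.*

*Proof.* The convex hull of $F$ in $\Lambda$ is finite, which gives the assertion about large $S$.

The decomposition numbers of $\bar B$ are
$$\bar d_{\kappa\mu}=\sum_{u\in W_{\Sigma_0\cap S}}(-1)^{\ell(u)}d_{u\cdot\kappa,\mu}.$$
For $\kappa,\mu\in F$, they do not change when $S$ is enlarged. Indeed, $\kappa$ is regular dominant for $\Sigma_0$. If $u\in W_{\Sigma_0}$ and $u\cdot\kappa\succeq\mu$, then $\kappa-u\cdot\kappa\in\mathbb ZS$, which forces $u\in W_{\Sigma_0\cap S}$.

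By (1), the algebra $e_F(\bar B/(F^+))e_F$ and its quotient
$$e_F\bigl(\bar B/(G\setminus{\downarrow}F)\bigr)e_F=e_F\bigl(B_{G\cap{\downarrow}F}/(Z_S)\bigr)e_F$$
both have dimension $\sum_{\kappa,\mu,\nu\in F}\bar d_{\kappa\mu}\bar d_{\kappa\nu}$. As $S$ grows, the latter algebras form a direct system of quotients of $e_FA^{{\downarrow}F}e_F$, with limit $R_F$. They have constant dimension, so they all equal $R_F$.

In particular, $R_{F_1}$ is quasi-hereditary with decomposition numbers $\bar d$. The same dimension count proves the last assertion. ∎

### The dual block

Return to the notation of Theorem B. Choose an invariant form with $(\alpha,\alpha)\in2\mathbb Z_{>0}$ for all roots. The function
$$\alpha\longmapsto\tfrac12(\alpha,\alpha)\langle\lambda+\rho,\alpha^\vee\rangle$$
is additive and integer-valued on $\Phi_\lambda$. This shows that $\Psi^+$ is a positive system.

If $\lambda$ is regular, the function is positive on $\Psi^+$. Induction on its value writes each element of $\Psi^+$ as a sum of indecomposable ones, so $\mathfrak b'$ is Dynkin. If $\lambda$ is antidominant, then $\Psi^+=\Phi_\lambda\cap\Phi^-$, and we use minus the height instead.

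Assume now that $\mathfrak b'$ is Dynkin, with simple roots $\Sigma'$. Since the function above is nonnegative on $\Psi^+$, the subsystem $\Phi_0$ is generated by $\Sigma_0=\Sigma'\cap\Phi_0$. Let $\Lambda'$ be the linkage class of $-\theta-\rho'$. Use the notation $Z$ and $R$ for $(\mathfrak g',\Lambda',\Sigma_0)$.

The representatives $w$ used to define $\mu'$ exist and are unique in each finite rank. They are independent of the rank, because $W_n$ preserves $\Phi^+\setminus\Phi_n$. Thus $\mu\mapsto\mu'$ is a bijection $\Lambda\to\Lambda'\setminus Z$. Every element of $\Lambda'$ lies below an element of $\Lambda'\setminus Z$, namely its conjugate that is dominant for $\Phi_0\cap\Psi^+$.

We need finite-rank Koszul duality in the following form.

**(K6)** [BGS, Theorems 1.1.3 and 3.11.1], with [S, Theorem 11] for nonintegral weights. In finite rank, let $\eta$ be dominant. The Ext algebra of its block is isomorphic to the basic algebra of the principal parabolic block for the root system $\Phi_\eta$, with Levi given by the singular roots of $\eta$. If $x$ is longest in its coset modulo the stabiliser of $\eta$, the idempotent of $x\cdot\eta$ corresponds to that of $x^{-1}w_0\cdot0$. This bijection reverses the Bruhat order.

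Let $\mathfrak k_N\subset\mathfrak g'$ be the subalgebra containing the Cartan subalgebra and having roots $\Phi_\lambda\cap\Phi_N$. Give it the Borel subalgebra $\mathfrak k_N\cap\mathfrak b'$. On the dual side, label simple modules by their highest weight *plus the Weyl vector of the algebra in question*.

Choose $u\in W_\lambda\cap W_N$ taking $\Phi_\lambda\cap\Phi_N^+$ to $\Psi^+\cap\Phi_N$. Then $\eta=u^{-1}\cdot\lambda$ is dominant for $\mathfrak g_N$. For our representative $w$, the element $x=wu$ is longest in its coset.

Apply (K6), tensor with a character, and twist by an inner automorphism lifting $u$. This identifies $E_{\Lambda_N}$ with a parabolic block algebra of $\mathfrak k_N$. The weight $w\cdot\lambda$ receives the label
$$u(-x^{-1}\theta)=-w^{-1}\theta,$$
which is also the label of $(w\cdot\lambda)'$.

Any chain of reflections lies in some $W_N$. So (K6) also shows that $\mu\mapsto\mu'$ is an anti-isomorphism of posets.

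**Lemma 6.** *For each finite convex $F\subset\Lambda$, there is a graded isomorphism $E_F\cong R_{F'}$ sending $e_\mu$ to $e_{\mu'}$.*

*Proof.* The subalgebra $\mathfrak k_N$ need not be a standard Levi subalgebra for $\mathfrak b'$, so we compare both sides with a third algebra.

Choose a finite $S\subset\Sigma'$ for which $F'$ satisfies the hypothesis of Lemma 5. Then choose $N$ with $F\subset\Lambda_N$ and $S\subset\Phi_N$. The elements of $S$ remain simple in $\Psi^+\cap\Phi_N$. Hence $\mathfrak g'_S$ is a standard Levi subalgebra of both $\mathfrak g'$ and $\mathfrak k_N$.

By Lemma 4, $E_F=e_F(E_{\Lambda_N}/(F^-))e_F$. By (K6) and the reversal of order, this is the algebra $R_{F'}$ formed for $\mathfrak k_N$.

Apply Lemma 5 to $\mathfrak k_N$ and to $\mathfrak g'$. It identifies the two versions of $R_{F'}$ with corresponding subquotients of two parabolic blocks of $\mathfrak g'_S$. Their highest weights differ by the difference of the two Weyl vectors. This difference vanishes on the coroots of $S$, so tensoring with a character identifies the blocks.

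The algebra $E_{\Lambda_N}$ and all the block algebras used here are tightly graded. Passing to radical gradings makes the isomorphisms between them graded, and the induced isomorphisms of subquotients are then graded too. ∎

### Passing to the limit

Let $T_n$ be the set of isomorphisms as in Lemma 6 for $F=\Lambda_n$. It is a nonempty torsor under the linear algebraic group $\Gamma_n$ of graded automorphisms of $E_{\Lambda_n}$ that fix all $e_\mu$.

Lemmas 4 and 5, with the reversal of order, give restriction maps $T_m\to T_n$ for $m\ge n$. These are equivariant for homomorphisms of algebraic groups $\Gamma_m\to\Gamma_n$. Such homomorphisms have closed image. So the image of $T_m$ is a coset of a closed subgroup, and is closed in $T_n$.

By Noetherianity, these images stabilise for each $n$. As in Lemma 3, it follows that $\varprojlim T_n\ne\emptyset$. A compatible family of isomorphisms gives
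$$\prod_i\operatorname{Ext}^i_{\mathbf O}(L(\mu),L(\nu))=\varprojlim_ne_\mu E_{\Lambda_n}e_\nu\;\cong\;\varprojlim_ne_{\mu'}R_{(\Lambda_n)'}e_{\nu'},$$
preserving products and degrees.

The sets ${\downarrow}(\Lambda_n)'$ are cofinal among the finitely generated lower sets of $\Lambda'$. The proof of (3), with $A^K/(Z)$ in place of $A^K$, identifies the right side with $\operatorname{Hom}(I'(\mu'),I'(\nu'))$. ∎

## 5. Proof of Theorem C

### Part (1)

If $\Lambda$ contains a dominant weight, that weight is its largest element. Then $\mathbf O_\Lambda$ is a direct factor of a truncation, and is extension full in $\mathbf C$ by (K3). Extension fullness implies closure under extensions.

For $\mu\in\Lambda$, put
$$D(\mu)=\{\beta\in\Phi^+:\langle\mu+\rho,\beta^\vee\rangle\in\mathbb Z_{<0}\}.$$
Suppose $D(\mu)$ is finite, say $D(\mu)\subset\Phi_n$. Since $W_n$ permutes $\Phi^+\setminus\Phi_n$, the largest element of the $S_n$-class of $\mu$ is dominant for $\mathfrak g$.

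It therefore suffices to construct, when $D(\mu)$ is infinite, an extension of objects of $\mathbf O_\Lambda$ that is not in $\mathbf O$. This also proves the last assertion, since $D(-2\rho)=\Phi^+$.

Choose distinct roots $\beta_n\in D(\mu)\setminus\Phi_n$. Put $\nu_n=s_{\beta_n}\cdot\mu=\mu+m_n\beta_n$, so that $m_n>0$. The space $\nabla(\nu_n)^{\mathfrak n_n}$ is the restricted dual of $\Delta(\nu_n)/\mathfrak n_n^-\Delta(\nu_n)$. By the PBW theorem, the monomial $f_{\beta_n}^{m_n}$ has nonzero image in this quotient. So there is a nonzero vector $v_n\in\nabla(\nu_n)_\mu$ killed by $\mathfrak n_n$.

Inside the full product $\prod_n\nabla(\nu_n)$, put
$$v=(v_n)_n,\qquad N=\bigoplus_n\nabla(\nu_n),\qquad X=N+U(\mathfrak g)v.$$
The vector $v$ has weight $\mu$, so $X\in\mathbf C$. Each element of $\mathfrak n$ kills almost all $v_n$, so $\mathfrak nv\subset N$. Thus $X/N$ is a quotient of $\Delta(\mu)$, and both $N$ and $X/N$ lie in $\mathbf O_\Lambda$.

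The only singular vectors of $\nabla(\nu_n)$ lie in its highest weight line. Hence $U(\mathfrak n)v_n$ contains that line. Therefore $U(\mathfrak n)v$ has all the weights $\nu_n$, and $X\notin\mathbf O$. ∎

### Part (2)

We choose a weight $\lambda$, pairwise disjoint sets $J_k=\{\alpha_k,\beta_k\}\subset\Sigma$ for $k\ge1$, and weights $\nu_k\in\lambda+\mathbb NJ_k$. Let $V_k$ be the simple $\mathfrak g_{J_k}$-module of highest weight $\nu_k$. We require:

- **(a)** $\lambda$ is not a weight of $V_k$;
- **(b)** $\operatorname{Ext}^2(V_k,V_k)\neq0$ in category $\mathcal O$ for $\mathfrak g_{J_k}$;
- **(c)** every simple module in that category which has a nonsplit extension with $V_k$ has $\lambda$ as a non-highest weight.

For any infinite $\Sigma$, we can take $\alpha_k\perp\beta_k$. Choose $\lambda$ with values $(-2,-3)$ on $(\alpha_k^\vee,\beta_k^\vee)$, and put $\nu_k=\lambda+\alpha_k+\beta_k$. Its values are $(0,-1)$. The block of $V_k$ is equivalent to the principal block of $\mathfrak{sl}_2$, with $V_k$ corresponding to the trivial module. This gives (b). The weights of $V_k$ are $\nu_k-\mathbb N\beta_k$, which gives (a). The other simple module in the block is the Verma module of highest weight $\lambda+\beta_k$, which gives (c).

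For the assertion about a single block, take instead $J_k$ of type $A_2$, with $\lambda=-2\rho$ and $\nu_k=\lambda+2\alpha_k+2\beta_k\in W\cdot\lambda$. Then $V_k$ is one-dimensional, which gives (a). Its $\operatorname{Ext}^2$ group is the second cohomology of the flag variety of $SL_3$, which gives (b).

The simple modules in (c) now have highest weights $\nu_k-\alpha_k$ and $\nu_k-\beta_k$. In the first, with highest vector $v$, the vector $f_{\alpha_k}v$ is nonzero, is killed by $e_{\beta_k}$, and has $\beta_k^\vee$-weight $2$. So $f_{\beta_k}^2f_{\alpha_k}v$ is a nonzero vector of weight $\lambda$. The second is symmetric.

In either case, put $M=\bigoplus_kL(\nu_k)$. We check that $M\in\bar{\mathcal O}$. Given $\kappa\in\lambda+\mathbb Z\Sigma$, let $S$ be the finite support of $\lambda-\kappa$. For almost all $k$, the sets $S$ and $J_k$ are orthogonal. For these $k$, the PBW theorem and (a) give
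$$L(\nu_k)_\kappa\subset U(\mathfrak n_S^-)L(\nu_k)_\lambda=0.$$
So $M_\kappa$ is finite-dimensional.

Let $G_k$ be the $J_k$-class of $\nu_k$. By (b) and Lemma 4, there is a class $\xi_k\in\operatorname{Ext}^2_{\mathbf O}(L(\nu_k),L(\nu_k))$ with $r_{G_k}\xi_k\ne0$. Suppose that $\bigoplus_k\xi_k$ is represented by a sequence
$$0\to M\to X\to Y\to M\to0$$
in $\bar{\mathcal O}$. By pullback and pushout, each $\xi_k$ then has a representative whose middle terms are subquotients of $X$ and $Y$.

The space $U(\mathfrak b)(X\oplus Y)_\lambda$ is finite-dimensional. So, for large $k$, both $e_{\alpha_k}$ and $e_{\beta_k}$ kill $(X\oplus Y)_\lambda$. By (c), no simple $\mathfrak g_{J_k}$-subquotient of $X\oplus Y$ has a nonsplit extension with $V_k$.

Apply $r_{G_k}$ to our representative of $\xi_k$. The terms have finite length. Each therefore splits canonically into a multiple of $V_k$ and a module with no composition factor $V_k$. The $V_k$-parts form an exact sequence of semisimple modules representing $r_{G_k}\xi_k$. This class is thus zero, a contradiction. ∎

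### A lemma for parts (3) and (4)

Every Yoneda class of positive degree in $\operatorname{Ext}^i(M,N)$ is killed by pullback along some epimorphism onto $M$. We use the following standard dimension shift.

**Lemma 7.** *Let $\mathcal B\subset\mathcal A$ be a full exact abelian subcategory, let $N\in\mathcal B$, and let $\mathcal X$ be a class of objects of $\mathcal B$. Suppose every class in $\operatorname{Ext}^{>0}_{\mathcal B}(M,N)$, with $M\in\mathcal X$, is killed by an epimorphism whose source and kernel lie in $\mathcal X$. If the maps*
$$\operatorname{Ext}^i_{\mathcal B}(M,N)\to\operatorname{Ext}^i_{\mathcal A}(M,N)$$
*are surjective for all $i$ and all $M\in\mathcal X$, then they are bijective.*

*Proof.* Use induction on $i$, the case $i=0$ being clear. Suppose $\xi$ maps to zero. Choose $0\to\Omega\to P\to M\to0$ with terms in $\mathcal X$ that kills $\xi$. Then $\xi=\partial\eta$ for some $\eta\in\operatorname{Ext}^{i-1}_{\mathcal B}(\Omega,N)$.

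The image of $\eta$ in $\mathcal A$ comes from $\operatorname{Ext}^{i-1}_{\mathcal A}(P,N)$. By bijectivity in degree $i-1$, the class $\eta$ comes from $\operatorname{Ext}^{i-1}_{\mathcal B}(P,N)$. Hence $\xi=0$. ∎

### Part (3)

The category ${}^{\mathsf K}\bar{\mathcal O}$ consists of all weight modules with finite-dimensional weight spaces and support in $\mathsf K$. It is therefore stable under the contragredient duality $\vee$.

Let $M$ lie in this category. Tensor the relative Chevalley–Eilenberg resolution of $\Bbbk$ with $M$. This gives a resolution of $M$ with terms
$$X_p(M)=U(\mathfrak g)\otimes_{U(\mathfrak b)}\Bigl(\textstyle\bigwedge^p(\mathfrak g/\mathfrak b)\otimes M\Bigr).$$
As an $\mathfrak h$-module, $X_p(M)=U(\mathfrak n^-)\otimes\bigwedge^p\mathfrak n^-\otimes M$. Since $\mathfrak b$ is Dynkin and $\mathsf K$ is upper finite, $X_p(M)\in{}^{\mathsf K}\bar{\mathcal O}$. Dually, any $N$ in this category has a coresolution with terms $Y^q=X_q(N^\vee)^\vee$.

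As a $\mathfrak b^-$-module, $X_q(N^\vee)=U(\mathfrak b^-)\otimes_{U(\mathfrak h)}V$ for a weight $\mathfrak h$-module $V$. Thus $\operatorname{Hom}_{\mathfrak b}(-,Y^q)=\operatorname{Hom}_{\mathfrak h}(-,V^\vee)$ is exact on weight $\mathfrak b$-modules. By Shapiro's lemma,
$$\operatorname{Ext}_{\mathbf C}^{>0}(X_p(M),Y^q)=0.$$

Consequently, the first-quadrant double complex $\operatorname{Hom}(X_\bullet(M),Y^\bullet)$ computes $\operatorname{Ext}^\bullet_{\mathbf C}(M,N)$. Every class is therefore represented by a chain map $X_\bullet(M)\to Y^\bullet[i]$. Both complexes lie in ${}^{\mathsf K}\bar{\mathcal O}$, so the class comes from that category.

Lemma 7, with $\mathcal X$ the class of all objects, gives extension fullness in $\mathbf C$. Extension fullness in ${}^{\mathsf K}\mathbf O$ and in $\mathbf O$ then follows from (K3). ∎

### Part (4)

We adapt the pullback argument of [CP, Proposition 4.6.3]. Let $\mathcal X$ be the class of modules with finite Verma flags, and let $X\to M$ be an epimorphism in $\mathbf O$ with $M\in\mathcal X$.

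Lift a finite set of generators of $M$. By (K2), the lifts generate a quotient of a finite sum $P$ of modules $P_{\mathsf K}(\mu)$. The composite $P\to M$ is surjective, and both $P$ and its kernel $\Omega$ lie in $\mathcal X\subset\bar{\mathcal O}$. So every class of positive degree, in either $\mathbf O$ or $\bar{\mathcal O}$, is killed by such a map $P\to M$.

In particular, for $i>0$, each class in $\operatorname{Ext}^i_{\mathbf O}(M,N)$ has the form $\partial\eta$ with $\eta\in\operatorname{Ext}^{i-1}_{\mathbf O}(\Omega,N)$. By induction on $i$, it comes from $\bar{\mathcal O}$. This proves surjectivity, and Lemma 7 gives injectivity. ∎
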